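\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fmc}{\mathcal{F}}
\newcommand{\Jmc}{\mathcal{J}}
\newcommand{\Qmc}{\mathcal{Q}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\Rbbb}{\mathbb{R}}
\newcommand{\Zbbb}{\mathbb{Z}}

\begin{document}

\title[Parallel flows on the Hitchin component]{A short proof that parallel flows on the $\PGL(V)$-Hitchin component are translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun, Wienhard and Zhang deform Hitchin representations by infinitely many shears and eruptions along an ideal triangulation. Their main theorem identifies these deformations with translations in a global coordinate system. We give a short proof, based on an exact formula for the effect of one elementary flow on the coordinates of a closed leaf. The formula also shows that the definition of the flows needs a compensating shear along the closed leaves, without which the defining limit may fail to exist. We prove the theorem in full generality with this compensation, and determine exactly when it can be omitted.
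\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $S$ is a closed, connected, oriented surface of genus $g\geq 2$, $\Gamma$ is its fundamental group, and $V$ is a real vector space of dimension $n\geq 2$. A hyperbolic structure on $S$ can be deformed by twisting along a curve of a pants decomposition, and in Fenchel--Nielsen coordinates this deformation is a translation. Thurston's shears along a geodesic lamination involve infinitely many twists at once, but they too are translations in suitable coordinates \cite{Bonahon}.

The Hitchin component $\Hit_V(S)$ is the analogue of Teichm\"uller space for the group $\PGL(V)$ \cite{Hitchin}. By work of Labourie \cite{Labourie} and Fock--Goncharov \cite{FG}, its points can be viewed as projective classes $[\xi]$ of equivariant curves from the circle $\partial\Gamma$ to the space of flags in $V$. Bonahon and Dreyer \cite{BD1} used these curves to attach coordinates to the edges and triangles of an ideal triangulation of $S$. Sun, Wienhard and Zhang \cite{SWZ} then introduced flows which play the role of twists for a modification of these coordinates, and Sun and Zhang \cite{SZ} showed that these flows are Hamiltonian. The purpose of this article is to give a short proof of the main theorem of \cite{SWZ}, and to make a necessary correction to the definition of the flows. Statement numbers in \cite{SWZ} refer to its arXiv version.

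\subsection{Parallel flows}
A curve of flags can be deformed by cutting it at two or three points and moving each piece by a projective transformation. This gives the \emph{elementary shearing flows} and the \emph{elementary eruption flows}. Fix an ideal triangulation $\Tmc$ of $S$ with set of triangles $\Theta$, and a bridge system $\Jmc$, that is, a short transversal to each closed leaf. A vector $\mu$ prescribes a speed for each elementary flow at each edge and triangle of the universal cover. The \emph{$(\Tmc,\Jmc)$-parallel flow} $\phi^\mu_t$ is a limit of finite compositions of elementary flows, taken along an exhaustion $(M_j)$ of the set of triangles and isolated edges, together with shears along the closed leaves (Definition \ref{def:parallel}).

\begin{thm}[Theorem \ref{thm:Omega}, Theorem \ref{thm:main}]\label{thm:intro}
For every ideal triangulation $\Tmc$ and compatible bridge system $\Jmc$, there are a subspace
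\[W_\Tmc\subset\Rbbb^{|\Tmc|(n-1)+|\Theta|\frac{(n-1)(n-2)}{2}}\]
of dimension $(n^2-1)(2g-2)$, an open convex polytope $C_\Tmc\subset W_\Tmc$, and a real analytic diffeomorphism $\Omega:\Hit_V(S)\to C_\Tmc$ with the following property. Whenever $\mu\in W_\Tmc$ and $\Omega[\xi]+t\mu\in C_\Tmc$, the limit defining $\phi^\mu_t[\xi]$ exists, and
\begin{equation}\label{eqn:main}
\phi^\mu_t[\xi]=\Omega^{-1}(\Omega[\xi]+t\mu).
\end{equation}
In particular, the $(\Tmc,\Jmc)$-parallel flows commute.
\end{thm}

\subsection{The compensating shears}
Theorem \ref{thm:intro} is \cite[Theorem 1.1]{SWZ}, with one change in the definition of $\phi^\mu_t$. In \cite{SWZ}, the speed of the shear along a closed leaf is the corresponding entry of $\mu$. We require instead that this entry be the \emph{total} speed of the elementary flows that one meets along a bridge $J$ across the leaf. So we subtract the contribution $\delta_J(\mu,M_j)$ of the neighboring edges and triangles, which is an explicit finite sum of entries of $\mu$. The change cannot be avoided.

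\begin{thm}[Theorem \ref{thm:uncompensated}]\label{thm:intro2}
Define $\phi^\mu_t$ without compensation, as in \cite[Definition 6.5]{SWZ}, and let $t\neq0$ and $\Omega[\xi]+t\mu\in C_\Tmc$. Then \eqref{eqn:main} holds if and only if $\delta_J(\mu,M_j)\to0$ for every bridge $J$. For the triangulations of \cite[Section 8.1]{SWZ}, there is a vector $\mu\in W_\Tmc$ for which the defining limit does not exist, whichever exhaustion is used.
\end{thm}

Thus the theorem of \cite{SWZ} is false with the definition as printed there. We prove it in the printed form in every case where that form is true, and in all cases once the compensation is included. Results that use the flows only through \eqref{eqn:main} are not affected.

\subsection{Method and earlier work}
The proof has two main steps. First, each elementary flow translates the coordinates by an explicit amount. This holds even for the coordinates of the closed leaves, and for curves that are not equivariant (Proposition \ref{prop:translate} and Lemma \ref{lem:alpha}). Second, near a closed leaf the finite approximations repeat finitely many patterns, and a power of the holonomy of the expected limit contracts all of them to the same flag (Lemma \ref{lem:fan}). These two steps replace the computation of infinite matrix products in \cite[Section 7.2]{SWZ}. We also do without the combinatorics of \cite[Sections 4.3--4.4]{SWZ}, and we never need the deformed curves to be Frenet. Our inputs are the theorems of Labourie, Fock--Goncharov and Bonahon--Dreyer stated below, on which \cite{SWZ} also relies, and the Morse lemma. No result of \cite{SWZ} is used.

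The elementary flows and the map $\Omega$ are due to \cite{SWZ}, and for $n=3$ eruptions appear in Wienhard--Zhang \cite{WZ}. We also keep the outer plan of \cite{SWZ}: positivity is checked in Fock--Goncharov coordinates, the expected limit is supplied by \cite{BD1}, and convergence is propagated from triangle to triangle. The principle that a shear coordinate is the total mass of a transversal comes from Bonahon's transverse cocycles \cite{Bonahon}. The cataclysm formulas of Bonahon, Dreyer \cite{Dreyer} and Pfeil \cite{Pfeil} contain compensating factors of a similar kind, and Lemma \ref{lem:alpha} is a counterpart of the quasi-additivity of the shearing cycle in \cite{BD2}. For general laminations, Bonahon, S\"ozen and Zeybek \cite{BSZ} reconstruct a representation from its coordinates by means of eruptions and analytic estimates.

\medskip
\noindent{\bf Structure of the paper:} Section \ref{sec:positive} collects the facts we need about positive maps. Section \ref{sec:elementary} treats shears and eruptions together, and Section \ref{sec:triangulation} sets up the combinatorics near a closed leaf. The map $\Omega$ is studied in Section \ref{sec:param}. We define the parallel flows in Section \ref{sec:deform} and prove their convergence in Section \ref{sec:convergence}.

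\section{The Hitchin component and positive maps}\label{sec:positive}
In this section we fix notation and state the results of Fock--Goncharov and Labourie that we use. We orient $S^1=\partial\Gamma$ clockwise.

\subsection{Projective invariants}
Let $\Fmc(V)$ be the space of complete flags $F=(F^{(1)}\subset\dots\subset F^{(n-1)})$ in $V$. A pair or triple of flags $(F_m)$ is \emph{generic} if $\sum_m F_m^{(l_m)}=V$ for all non-negative integers $l_m$ with sum $n$. A generic pair $(E,F)$ is called \emph{transverse}, and a basis $(f_i)$ is \emph{adapted} to it if $f_i\in E^{(i)}\cap F^{(n-i+1)}$. The unipotent elements of $\PGL(V)$ that are upper triangular in this basis act simply transitively on the flags transverse to $E$.

A \emph{frame} is a triple $(E,F,L)$, where $(E,F)$ is transverse and $L$ is a line spanned by a vector $\sum v_if_i$ with all $v_i\neq0$. Put
\[\lambda(L):=\big(\log|v_k/v_{k+1}|\big)_{k=1}^{n-1}\in\Rbbb^{n-1}.\]
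The \emph{cross ratios} of two frames $(E,F,L)$ and $(E,F,L')$ are the projective invariants
\[C^k(E,F;L,L'):=\frac{v_k/v_{k+1}}{v'_k/v'_{k+1}},\qquad k=1,\dots,n-1.\]
In particular, $\lambda(L)-\lambda(L')$ does not depend on the adapted basis.

\begin{remark}\label{rem:frame}
The group $\PGL(V)$ acts simply transitively on frames, and a generic triple $(F_1,F_2,F_3)$ gives the frame $(F_1,F_2,F_3^{(1)})$. So a projective transformation is determined by its effect on a generic triple. Likewise, if triples $\mathbf F_j$ and $A_j\mathbf F_j$ converge to the same generic triple, where $A_j\in\PGL(V)$, then $A_j\to\id$.
\end{remark}

Let $(F_1,F_2,F_3)$ be generic, and let $\mathbf i=(i_1,i_2,i_3)$ be positive integers with sum $n$. Reading subscripts modulo $3$, choose vectors $v_m\in F_m^{(i_m)}\setminus F_m^{(i_m-1)}$ and covectors $\beta_m$ with kernel $F_m^{(i_m+1)}+F_{m+1}^{(i_{m+1}-1)}+F_{m-1}^{(i_{m-1}-1)}$. The \emph{triple ratio} is the projective invariant
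\[T^{\mathbf i}(F_1,F_2,F_3):=\prod_{m=1}^3\frac{\beta_m(v_{m+1})}{\beta_m(v_{m-1})}.\]

\subsection{Positive maps}
A tuple of flags $(F_1,\dots,F_k)$, $k\geq3$, is \emph{positive} if $(F_1,F_2)$ is transverse and, in some adapted basis, $F_i=u_3\cdots u_iF_2$ for all $i\geq3$, where each $u_i$ is a unipotent upper triangular matrix whose minors are positive unless they vanish on all such matrices. Positivity is preserved by cyclic permutations and by passing to subtuples \cite[Theorem 1.2, Section 5]{FG}. A map $\xi$ from a subset of $S^1$ to $\Fmc(V)$ is \emph{positive} if it takes cyclically ordered tuples to positive tuples. We write $[\xi]$ for its $\PGL(V)$-orbit.

A \emph{cell} is a set $o$ of two or three points of $S^1$, listed in cyclic order. We picture it as a geodesic or an open ideal triangle in the disc. The \emph{arcs} of $o$ are the closed arcs into which it cuts $S^1$. An \emph{index} $\mathbf i$ of $o$ assigns positive integers with sum $n$ to its vertices.

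Let $X\subset S^1$ be finite, and let $\Delta$ be a triangulation of the polygon with vertex set $X$. For $\xi:X\to\Fmc(V)$ and a triangle $o=(x_1,x_2,x_3)$ of $\Delta$, set
\[\tau_o^{\mathbf i}:=\log T^{\mathbf i}\big(\xi(x_1),\xi(x_2),\xi(x_3)\big).\]
For a diagonal $o=(r_1,r_2)$, let $z_1,z_2$ be the third vertices of the two adjacent triangles, with $(r_1,z_1,r_2,z_2)$ in cyclic order, and set
\[\sigma_o^{(k,n-k)}:=\log\Big(-C^k\big(\xi(r_1),\xi(r_2);\xi^{(1)}(z_1),\xi^{(1)}(z_2)\big)\Big).\]
In this way each cell and index has one \emph{coordinate}, which does not depend on the vertex listed first.

\begin{thm}\cite[Theorem 9.1]{FG}\label{thm:FG}
A map $\xi:X\to\Fmc(V)$ is positive if and only if it takes the triangles of $\Delta$ to generic triples with positive triple ratios, and the cross ratios of the diagonals are negative. The coordinates give a homeomorphism from the space of classes of positive maps on $X$ onto a Euclidean space.
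\end{thm}

The next lemma is a uniform version of \cite[Lemma 4.1]{SWZ}. Its proof is the usual squeezing argument for positive tuples; compare \cite[Section 3]{GLW} and \cite[Proposition 3.24]{KTZ}.

\begin{lem}\label{lem:dense}
Let $\xi_j$ and $\xi_0$ be positive maps on $S^1$, with $\xi_0$ continuous. If $\xi_j\to\xi_0$ pointwise on a dense set $Z$, then $\xi_j\to\xi_0$ uniformly.
\end{lem}

\begin{proof}
It suffices to show that $x_j\to x$ implies $\xi_j(x_j)\to F:=\xi_0(x)$. Fix $c\in Z\setminus\{x\}$. Choose $y_j,y_j'\in Z$ tending to $x$ from the two sides, so slowly that $\xi_j(y_j)$ and $\xi_j(y'_j)$ tend to $F$ and $(c,y_j,x_j,y'_j)$ is cyclically ordered for large $j$. After multiplying $\xi_j$ by elements tending to the identity, we have $\xi_j(c)=\xi_0(c)$ and $\xi_j(y_j)=F$. Fix a basis adapted to this pair. By positivity,
\[\xi_j(x_j)=u_jF,\qquad\xi_j(y'_j)=u_ju_j'F,\]
where $u_j,u_j'$ are unipotent, upper triangular, and conjugate by the same diagonal matrix to matrices with non-negative entries. Hence each entry of $u_j$ is bounded in absolute value by the corresponding entry of $u_ju_j'$. Since $u_ju_j'\to\id$, also $u_j\to\id$.
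\end{proof}

\subsection{The Hitchin component}
The \emph{Hitchin component} $\Hit_V(S)$ consists of the conjugacy classes of those representations $\Gamma\to\PGL(V)$ that can be deformed to a Fuchsian representation composed with the irreducible representation of $\mathrm{PSL}_2(\Rbbb)$. It is a real analytic manifold of dimension $(n^2-1)(2g-2)$ \cite{Hitchin}.

\begin{thm}\cite[Theorems 1.4 and 1.5]{Labourie}, \cite[Theorem 1.15]{FG}\label{thm:Labourie}
A Hitchin representation $\rho$ has a unique continuous equivariant map $\xi:S^1\to\Fmc(V)$, and this map is positive. If $\gamma\neq\id$ has attracting and repelling fixed points $\gamma^+$ and $\gamma^-$, then the eigenvalues of $\rho(\gamma)$ have distinct moduli, and its attracting and repelling flags are $\xi(\gamma^+)$ and $\xi(\gamma^-)$.
\end{thm}

In particular, $\rho(\gamma)^dF\to\xi(\gamma^+)$ as $d\to\infty$ for every flag $F$ transverse to $\xi(\gamma^-)$. By Remark \ref{rem:frame}, $\xi$ determines $\rho$. We therefore regard $\Hit_V(S)$ as a subset of the space $\Pos(V)$ of classes of continuous positive maps on $S^1$, with the quotient of the topology of uniform convergence. In \cite{SWZ} the ambient space is the subspace of Frenet curves, with the same notion of convergence.

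\section{Elementary flows on positive maps}\label{sec:elementary}
In this section we define shears and eruptions by a single formula, and show that they are translations in the coordinates of Theorem \ref{thm:FG}.

Let $\xi$ be a continuous positive map on $S^1$, let $o=(x_1,\dots,x_\ell)$ be a cell, and let $\mathbf i=(i_1,\dots,i_\ell)$ be an index of $o$. Subscripts are read modulo $\ell\in\{2,3\}$. Put $F_m:=\xi(x_m)$ and $V_m:=F_m^{(i_m)}$, so that $V=\bigoplus_m V_m$. For $t\in\Rbbb$, let $a_m$ be the linear map which is $e^t$ on $V_m$ and the identity on the other summands. Every subspace of $F_m$ contains $V_m$ or is contained in it, so $a_m$ fixes $F_m$. The maps $b_m:=a_1\cdots a_m$ therefore satisfy $b_mF_m=b_{m-1}F_m$, and $b_\ell$ is a scalar.

\begin{definition}\label{def:elementary}
The \emph{elementary flow} $(\psi_o^{\mathbf i})_t$ takes $\xi$ to the continuous map $\xi_t$ which equals $b_m\xi$ on the arc $[x_m,x_{m+1}]$. It is a \emph{shear} if $\ell=2$ and an \emph{eruption} if $\ell=3$.
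\end{definition}

These are the flows of \cite[Definitions 3.2 and 3.8]{SWZ}, multiplied by one projective transformation so as to be the identity on the last arc. The class $[\xi_t]$ depends only on $[\xi]$, and not on the vertex listed first. We will often use that
\begin{equation}\label{eqn:local}
[\xi_t|_X]=[\xi|_X]\quad\text{if $X$ lies in one arc of $o$,}
\end{equation}
and that all the maps $b_m$ fix the lines $F_1^{(1)},\dots,F_\ell^{(1)}$.

\begin{prop}\label{prop:translate}
Let $X\subset S^1$ be finite, and suppose that $o$ is a triangle or a diagonal of a triangulation $\Delta$ of $X$. Then $\xi_t|_X$ is positive. Its coordinates are those of $\xi|_X$, except that the coordinate of $(o,\mathbf i)$ is increased by $t$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:FG}, it is enough to show that triangles stay generic, that the ratio attached to $(o,\mathbf i)$ is multiplied by $e^t$, and that the other ratios are unchanged.

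A triangle other than $o$ has its vertices in one arc of $o$, so \eqref{eqn:local} applies. The same is true of the quadrilateral around a diagonal other than $o$, unless the diagonal is a side of $o$. In that case the one vertex outside the arc is a vertex of $o$. It enters the cross ratios only through its line, which all the $b_m$ fix.

If $o$ is a diagonal, then $b_1$ multiplies $v_k/v_{k+1}$ by $e^t$ when $k=i_1$, and by $1$ otherwise. This is the claim.

Let $o$ be a triangle, and put $F_m':=\xi_t(x_m)$. For each $m$, the map $b_{m+1}$ takes $F_{m+1}$ to $F'_{m+1}$ and $F_{m-1}$ to $F'_{m-1}$. It also takes $F_m^{(l)}$ to $F_m'^{(l)}=F_m^{(l)}$ for $l\leq i_m$. If $l_1+l_2+l_3=n$, then $l_m\leq i_m$ for some $m$, so the new triple is generic. If $\mathbf j\neq\mathbf i$ is an index, then $j_m+1\leq i_m$ for some $m$, so $T^{\mathbf j}$ is unchanged. Finally, to compute the new value of $T^{\mathbf i}$ we may keep the vectors $v_m\in V_m$ and replace $\beta_m$ by $\beta_m\circ b_m^{-1}$. This multiplies $\beta_2(v_3)/\beta_2(v_1)$ by $e^t$ and leaves the other two factors unchanged.
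\end{proof}

\begin{cor}\label{cor:commute}
The elementary flows act on $\Pos(V)$. Flows at equal or disjoint cells commute.
\end{cor}

\begin{proof}
Every sufficiently large finite set $X$ has a triangulation containing the given cells as triangles or diagonals. On $X$ the flows preserve positivity and are translations of the coordinates, so they commute there. By Remark \ref{rem:frame}, two positive maps that are projectively equivalent on every finite set are projectively equivalent.
\end{proof}

\section{Ideal triangulations and bridge systems}\label{sec:triangulation}
In this section we describe the cells near a closed leaf. See \cite[Section 2]{BD1} for background.

Fix a hyperbolic metric on $S$. An \emph{ideal triangulation} $\Tmc$ is a geodesic lamination with finitely many leaves whose complement is a union of ideal triangles. Its closed leaves and their lifts are the \emph{non-isolated edges}. The other leaves spiral onto closed leaves at both ends; they and their lifts are the \emph{isolated edges}. From now on, a cell is an edge or a triangle of the lift $\widetilde\Tmc$ of $\Tmc$ to the universal cover. Distinct cells are disjoint, and every vertex is the attracting fixed point of an element of $\Gamma$.

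Let $r=(r_1,r_2)$ be a non-isolated edge of $\widetilde\Tmc$. Its side $1$ faces the arc $[r_1,r_2]$, and its side $2$ faces $[r_2,r_1]$. On side $m$, the edges spiral towards one endpoint $p_m$ of $r$. Call the other endpoint $q_m$. The triangles on this side with vertex $p_m$ are
\[\{p_m,z_{m,h-1},z_{m,h}\},\qquad h\in\Zbbb,\]
where $z_{m,h}$ moves monotonically from $p_m$ to $q_m$. A small neighborhood of a point of $r$ meets no triangles other than these. The generator $\gamma_m$ of the stabilizer of $r$ with $\gamma_m^+=q_m$ takes $z_{m,h}$ to $z_{m,h+H_m}$, for some $H_m\geq1$.

A \emph{bridge} $J=\{T_1,T_2\}$ across $r$ consists of one of these triangles on each side. We number the vertices so that $T_m=\{p_m,z_{m,0},z_{m,1}\}$. A \emph{bridge system} $\Jmc$ is a choice of one $\Gamma$-orbit of bridges for each closed leaf. We fix one, and consider only its bridges.

\begin{definition}
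The $m$-th \emph{fan} of $J$ is the sequence of cells
\[o_{m,2h-1}:=\{p_m,z_{m,h-1},z_{m,h}\},\qquad o_{m,2h}:=\{p_m,z_{m,h}\},\qquad h\geq1.\]
A cell \emph{crosses} $J$ if it is $r$ or belongs to one of the two fans. An index of such a cell has \emph{type} $k$ if it assigns $k$ to $r_1$ or $n-k$ to $r_2$. We put
\[X_m:=\{p_m,z_{m,0},z_{m,1},q_m\}.\]
\end{definition}

Each index of a cell crossing $J$ has exactly one type.

\begin{lem}\label{lem:fans}\
\begin{enumerate}
\item If a cell $o$ is not in the $m$-th fan, then $X_m$ lies in one arc of $o$. If $o$ does not cross $J$, then $X_1\cup X_2$ lies in one arc of $o$.
\item Choose a bridge $J(r)$ across each non-isolated edge $r$. Call two triangles neighbors if they share a side or form one of the chosen bridges. Then any two triangles are joined by a finite chain of neighbors.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The union of the cells of the $m$-th fan is open and convex, is disjoint from $o$, and accumulates at every point of $X_m$. For the second statement, use the union of all the cells crossing $J$.

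(2) By the description above, each point of the universal cover has a neighborhood such that the triangles meeting it are joined to each other. The claim follows, since the triangles are dense and the cover is connected.
\end{proof}

\section{Parametrizing the Hitchin component}\label{sec:param}
In this section we compute how the invariants of a closed leaf change under an elementary flow, and we prove that $\Omega$ is a diffeomorphism.

\subsection{The symplectic closed edge invariants}
Let $\xi$ be a positive map on $S^1$. The coordinates $\tau_o^{\mathbf i}$ of a triangle and $\sigma_o^{\mathbf i}$ of an isolated edge are defined as in Section \ref{sec:positive}. Let $J$ be a bridge across $r=(r_1,r_2)$, and compute $\lambda$ in a basis adapted to $(\xi(r_1),\xi(r_2))$. Bonahon and Dreyer attach to $J$ the vector
\[\sigma_J:=\lambda\big(\xi^{(1)}(z_{1,0})\big)-\lambda\big(\xi^{(1)}(z_{2,0})\big)\in\Rbbb^{n-1}.\]
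Its entries are the coordinates of the diagonal $r$ in the quadrilateral $(r_1,z_{1,0},r_2,z_{2,0})$.

\begin{definition}\label{def:alpha}
Let $u_m$ be the unipotent element that fixes $\xi(p_m)$ and takes $\xi(z_{m,0})$ to $\xi(q_m)$, and let $L_m:=u_m\xi^{(1)}(z_{m,1})$. The \emph{symplectic closed edge invariant} of $J$ is
\[\alpha_J:=\lambda(L_1)-\lambda(L_2)\in\Rbbb^{n-1}.\]
\end{definition}

This makes sense because $(\xi(p_m),\xi(q_m),L_m)$ is the image under $u_m$ of the frame
\[\mathbf f_m:=\big(\xi(p_m),\xi(z_{m,0}),\xi^{(1)}(z_{m,1})\big).\]
The invariant $\alpha_J$ is a projectively invariant, real analytic function of the six flags $\xi|_{X_1\cup X_2}$. Moreover,
\begin{equation}\label{eqn:kappa}
\alpha_J=\sigma_J+\kappa_1-\kappa_2,\qquad\kappa_m:=\lambda(L_m)-\lambda\big(\xi^{(1)}(z_{m,0})\big),
\end{equation}
and $\kappa_m$ is a continuous function of $[\xi|_{X_m}]$.

\begin{remark}
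In \cite[Definition 5.8]{SWZ} the lines $L_1$ and $L_2$ appear in the opposite order, which changes the sign of $\alpha_J$. We use the sign for which a shear along $r$ increases $\alpha_J$, as stated in \cite[Lemma 5.11]{SWZ} and required by \eqref{eqn:main}.
\end{remark}

\begin{lem}\label{lem:alpha}
If $o$ crosses $J$ and $\mathbf i$ has type $k$, then $(\psi_o^{\mathbf i})_t$ adds $t$ to the $k$-th entry of $\alpha_J$ and fixes the other entries. If $o$ does not cross $J$, then $(\psi_o^{\mathbf i})_t$ fixes $\alpha_J$.
\end{lem}

\begin{proof}
The second statement follows from \eqref{eqn:local} and Lemma \ref{lem:fans}(1). For the first, note that exchanging $r_1$ and $r_2$ exchanges the two sides and replaces $\lambda_k$ by $-\lambda_{n-k}$. This reverses the order of the entries of $\alpha_J$, and also of the types. So we may assume that $x_1=r_1$ is a vertex of $o$ and that $i_1=k$.

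Then $\xi_t=a_1\xi$ on the arc of $o$ that starts at $r_1$, and $\xi_t=\xi$ on the arc that ends at $r_1$. The first of these arcs contains the vertices of $T_1$, and the second those of $T_2$. The only exception is the vertex $z_{m,1}$ when $o=T_m$, and its line is fixed by all the maps involved. Hence $\mathbf f_1$ is moved by $a_1$, and $\mathbf f_2$ is fixed. The pair $(\xi(r_1),\xi(r_2))$ is fixed, unless $o$ is in the second fan. In that case the pair is moved by $a_1$, and we replace $\xi_t$ by $a_1^{-1}\xi_t$.

Now the pair $(\xi(r_1),\xi(r_2))$ and one of the two frames are unchanged. The other frame $\mathbf f_m$ is moved by an element $A$ that fixes $\xi(p_m)$, where $A=a_1$ if $m=1$ and $A=a_1^{-1}$ if $m=2$. In the adapted basis $A$ is triangular. Let $D$ be its diagonal part. Then $Du_mA^{-1}$ is unipotent, fixes $\xi(p_m)$, and takes $A\xi(z_{m,0})$ to $\xi(q_m)$. So it is the new $u_m$, and the new $L_m$ is $DL_m$. The diagonal of $a_1$ consists of $k$ entries $e^t$ followed by $n-k$ entries $1$. Thus either $\lambda_k(L_1)$ increases by $t$ or $\lambda_k(L_2)$ decreases by $t$, and nothing else changes.
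\end{proof}

\subsection{The parametrization}
We identify $\Rbbb^{|\Tmc|(n-1)+|\Theta|\frac{(n-1)(n-2)}{2}}$ with the space of $\Gamma$-invariant families $\mu=(\mu_o^{\mathbf i})$, labelled by a cell and an index. For a non-isolated edge $r$, we write $\mu_r\in\Rbbb^{n-1}$ for the vector with entries $\mu_r^{(k,n-k)}$. For a finite set $M$ of triangles and isolated edges, let $\delta_J(\mu,M)\in\Rbbb^{n-1}$ be the vector with entries
\begin{equation}\label{eqn:delta}
\delta_J^k(\mu,M):=\sum_{o\in M\text{ crossing }J}\ \ \sum_{\mathbf i\text{ of type }k}\mu_o^{\mathbf i}.
\end{equation}
Let $\Lambda_m(\mu):=\delta_J(\mu,\{o_{m,1},\dots,o_{m,2H_m}\})$ be the sum over one period of the $m$-th fan. Put $\epsilon_m:=1$ if $p_m=r_m$, and $\epsilon_m:=-1$ otherwise. The subspace $W_\Tmc$ is defined by the \emph{closed leaf equalities}
\begin{equation}\label{eqn:closed leaf}
\epsilon_1\Lambda_1(\mu)=\epsilon_2\Lambda_2(\mu)\quad\text{for every bridge }J.
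\end{equation}
The polytope $C_\Tmc\subset W_\Tmc$ is defined by requiring all entries of these vectors to be positive.

For $[\xi]\in\Hit_V(S)$, let $\Phi[\xi]$ be the family given by $\tau$ on triangles, by $\sigma$ on isolated edges, and by $\sigma_J$ on non-isolated edges. Define $\Omega[\xi]$ in the same way, with $\alpha_J$ in place of $\sigma_J$. By equivariance, neither depends on the choice of $J$ in its orbit.

\begin{thm}\cite[Theorems 2 and 17]{BD1}\label{thm:BD}
The map $\Phi$ is a real analytic diffeomorphism from $\Hit_V(S)$ onto $C_\Tmc$.
\end{thm}

In particular, $W_\Tmc$ has dimension $(n^2-1)(2g-2)$.

\begin{thm}\label{thm:Omega}
The map $\Omega$ is a real analytic diffeomorphism from $\Hit_V(S)$ onto $C_\Tmc$.
\end{thm}

\begin{proof}
Write the points of $C_\Tmc$ as $(x,y)$, where $y$ collects the entries at non-isolated edges. The definition of $C_\Tmc$ puts no condition on $y$. By Theorem \ref{thm:FG}, two equivariant curves with the same $x$ are projectively equivalent on $\{p_m,z_{m,0},\dots,z_{m,h}\}$ for every $h\geq1$. The equivalence does not depend on $h$, so by continuity it holds at $q_m$ as well. Thus $\kappa_m$ depends only on $x$, and \eqref{eqn:kappa} gives
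\[\Omega\circ\Phi^{-1}(x,y)=(x,y+f(x))\]
for some function $f$. The flag at a vertex is the attracting flag of some $\rho(\gamma)$, and so depends analytically on $\rho$. Hence $\Omega$ and $f$ are analytic, and $(x,y)\mapsto(x,y-f(x))$ is an analytic inverse of $\Omega\circ\Phi^{-1}$.
\end{proof}

\section{Deforming Hitchin representations}\label{sec:deform}
In this section we define the parallel flows and state the two theorems about them.

\subsection{Exhaustions}
An \emph{exhaustion} is an increasing sequence $(M_j)$ of finite sets whose union is the set of all triangles and isolated edges of $\widetilde\Tmc$.

\begin{definition}\label{def:regular}
An exhaustion is \emph{regular} if, for every fan $o_1,o_2,\dots$, there is a constant $N$ such that $o_h\in M_j$ implies $o_{h'}\in M_j$ for all $h'\leq h-N$.
\end{definition}

The exhaustion of \cite[Section 6.2]{SWZ} has the following form. Let $M(J)$ consist of the first $H_m$ triangles of each fan of $J$, together with their sides. Join two bridges $J,J'$ if some triangle of $M(J)$ and some triangle of $M(J')$ share a side or form a bridge. This gives a connected, locally finite graph on which $\Gamma$ acts freely with finite quotient. Up to a shift of $j$, the set $M_j$ is the union of the sets $M(J)$ over the $j$-neighborhood of a fixed finite set of vertices.

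\begin{lem}\label{lem:regular}
This exhaustion is regular.
\end{lem}

\begin{proof}
Let $o_1,o_2,\dots$ be a fan of $J$, let $\gamma$ be the element that shifts it by $2H$ places, and let $f(d)$ be the distance from $J$ to $\gamma^dJ$ in the graph. Each cell lies in finitely many of the sets $M(J')$, so the least $j$ with $o_h\in M_j$ is $f(\lfloor h/2H\rfloor)+O(1)$. The graph is quasi-isometric to $\Gamma$, hence Gromov hyperbolic, and $d\mapsto\gamma^dJ$ is a quasi-geodesic. By the Morse lemma \cite[Theorem III.H.1.7]{BH}, its segments stay uniformly close to geodesics with the same endpoints. Therefore
\[f(d+d')\geq f(d)+f(d')-O(1)\quad\text{for }d,d'\geq0.\]
Since $f(d')\to\infty$, the cell $o_{h'}$ enters the exhaustion no later than $o_h$ once $h-h'$ exceeds a constant.
\end{proof}

\subsection{$(\Tmc,\Jmc)$-parallel flows}
For a finite set of cells $M$ and real numbers $\mu_o^{\mathbf i}$, put
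\[(\phi^\mu_M)_t:=\prod_{o\in M}\prod_{\mathbf i}(\psi_o^{\mathbf i})_{t\mu_o^{\mathbf i}}:\Pos(V)\to\Pos(V).\]
By Corollary \ref{cor:commute}, the order of the factors is immaterial. If $M$ consists of triangles and isolated edges, then Lemma \ref{lem:alpha} gives
\begin{equation}\label{eqn:flux}
\alpha_J\big((\phi^\mu_M)_t[\xi]\big)=\alpha_J[\xi]+t\,\delta_J(\mu,M).
\end{equation}

Choose a regular exhaustion $(M_j)$, an increasing sequence $(P_j)$ of finite sets whose union is the set of non-isolated edges, and a bridge $J(r)$ across each non-isolated edge $r$.

\begin{definition}\label{def:parallel}
For $\mu\in W_\Tmc$, put $\nu(j)_r:=\mu_r-\delta_{J(r)}(\mu,M_j)$. The \emph{$(\Tmc,\Jmc)$-parallel flow} associated to $\mu$ is
\[\phi^\mu_t[\xi]:=\lim_{j\to\infty}\big(\phi^{\nu(j)}_{P_j}\big)_t\circ\big(\phi^\mu_{M_j}\big)_t[\xi].\]
\end{definition}

\begin{thm}\label{thm:main}
Let $[\xi]\in\Hit_V(S)$ and $\mu\in W_\Tmc$, and suppose that $\Omega[\xi]+t\mu\in C_\Tmc$. Then the limit $\phi^\mu_t[\xi]$ exists and equals $\Omega^{-1}(\Omega[\xi]+t\mu)$. In particular, it does not depend on the choices above.
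\end{thm}

To compare with \cite{SWZ}, write $\mu=\mu'+\sum_c\mu_c$, where $\mu_c$ is the part of $\mu$ on the lifts of a closed leaf $c$, and $\mu'$ is the part on triangles and isolated edges. All the summands lie in $W_\Tmc$. In \cite[Definition 6.5]{SWZ}, the parallel flow is the composition of flows $(\phi^\mu_c)_t$ with
\[(\phi^\mu_{\Qmc,\Theta})_t[\xi]:=\lim_{j\to\infty}(\phi^\mu_{M_j})_t[\xi].\]
Here $(\phi^\mu_c)_t$ is the limit of the products of shears along the lifts of $c$. This is exactly our $\phi^{\mu_c}_t$, for which the compensation vanishes. By Theorem \ref{thm:main}, it is the translation by $t\mu_c$. Hence the flow of \cite{SWZ} satisfies \eqref{eqn:main} precisely when $(\phi^\mu_{\Qmc,\Theta})_t$ translates $\Omega[\xi]$ by $t\mu'$, and Theorem \ref{thm:intro2} amounts to the following.

\begin{thm}\label{thm:uncompensated}
Let $[\xi]\in\Hit_V(S)$ and $t\neq0$.
\begin{enumerate}
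\item Suppose that $(M_j)$ is regular and $\Omega[\xi]+t\mu\in C_\Tmc$. Then $(\phi^\mu_{M_j})_t[\xi]$ converges to $\Omega^{-1}(\Omega[\xi]+t\mu')$ if and only if $\delta_J(\mu,M_j)\to0$ for every bridge $J$.
\item Let $\Tmc$ be one of the triangulations of \cite[Section 8.1]{SWZ}. There is a vector $\mu\in W_\Tmc$ such that $(\phi^\mu_{M_j})_t[\xi]$ has no limit in $\Pos(V)$ for any exhaustion $(M_j)$.
\end{enumerate}
\end{thm}

\section{Well-definedness of the parallel flows}\label{sec:convergence}
In this section we prove Theorem \ref{thm:main} and Theorem \ref{thm:uncompensated}. Fix a regular exhaustion $(M_j)$ and data $[\xi],\mu,t$ as in Theorem \ref{thm:main}. Let
\[[\xi_0]:=\Omega^{-1}(\Omega[\xi]+t\mu),\]
and let $\rho_0$ be the representation for which $\xi_0$ is equivariant. For each $j\geq1$, let $[\xi_j]$ be any class obtained from $(\phi^\mu_{M_j})_t[\xi]$ by finitely many shears along non-isolated edges. By Proposition \ref{prop:translate},
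\begin{equation}\label{eqn:agree}
\xi_j\text{ and }\xi_0\text{ have the same coordinates at every cell of }M_j.
\end{equation}

\subsection{Behavior along a fan}
The vertex $q_m$ is separated from $T_m$ by infinitely many cells, so \eqref{eqn:agree} does not determine the flag there. The next lemma deals with this.

\begin{lem}\label{lem:fan}
For every bridge $J$ and $m=1,2$, we have $[\xi_j|_{X_m}]\to[\xi_0|_{X_m}]$.
\end{lem}

\begin{proof}
We drop $m$ from the notation. By regularity, there are integers $d_j\to\infty$ and a constant $N$ such that, for large $j$, the set $M_j$ contains $o_h$ for $h\leq 2Hd_j+1$ and does not contain $o_h$ for $h>2Hd_j+N$. The cells $o_1,\dots,o_{2Hd_j+1}$ triangulate the polygon with vertices $p,z_0,\dots,z_{Hd_j+1}$. By \eqref{eqn:agree} and Theorem \ref{thm:FG}, we may choose the representative $\xi_j$ equal to $\xi_0$ at these vertices. They include the vertices of $T$ and of $\gamma^{d_j}T$. It remains to show that $\xi_j(q)\to\xi_0(q)$.

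The map
\[\eta_j:=\rho_0(\gamma)^{-d_j}\circ\xi_j\circ\gamma^{d_j}\]
agrees with $\xi_0$ at the vertices of $T$. Since $[\xi\circ\gamma]=[\xi]$ and $\mu$ is $\Gamma$-invariant, $[\eta_j]$ is obtained from $[\xi]$ by the flow $(\phi^\mu_{\gamma^{-d_j}M_j})_t$ and shears along non-isolated edges. All the factors commute, so we may apply those at cells of the fan first. The remaining factors do not change the class of the restriction to $X$, by \eqref{eqn:local} and Lemma \ref{lem:fans}(1). The cells of the fan that lie in $\gamma^{-d_j}M_j$ form a subset of $\{o_1,\dots,o_N\}$. Hence $[\eta_j|_X]$ takes only finitely many values, and by Remark \ref{rem:frame} so does the flag $\eta_j(q)$. Each of these values is transverse to $\eta_j(p)=\xi_0(\gamma^-)$. By Theorem \ref{thm:Labourie},
\[\xi_j(q)=\rho_0(\gamma)^{d_j}\eta_j(q)\longrightarrow\xi_0(\gamma^+)=\xi_0(q).\qedhere\]
\end{proof}

\subsection{Convergence on the circle}

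\begin{prop}\label{prop:converge}
Suppose that across each non-isolated edge there is a bridge $J$ with $\alpha_J[\xi_j]\to\alpha_J[\xi_0]$. Then suitable representatives $\xi_j$ converge uniformly to $\xi_0$.
\end{prop}

\begin{proof}
Use these bridges to define neighbors, as in Lemma \ref{lem:fans}(2). We claim that the classes of $\xi_j$, restricted to the vertices of two neighboring triangles, converge to that of $\xi_0$. If the triangles share a side, this follows from \eqref{eqn:agree} and Theorem \ref{thm:FG}. If they form a bridge $J$ across $r$, triangulate the hexagon $X_1\cup X_2$ by the diagonals $r$, $\{z_{1,0},q_1\}$ and $\{z_{2,0},q_2\}$. The coordinates of the diagonal $r$ are $\sigma_J=\alpha_J-\kappa_1+\kappa_2$, and all the other coordinates are continuous functions of the classes on $X_1$ and on $X_2$. By Lemma \ref{lem:fan} and the hypothesis, they all converge to those of $\xi_0$. So Theorem \ref{thm:FG} proves the claim.

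Fix a triangle, and for large $j$ choose $\xi_j$ equal to $\xi_0$ at its vertices. By the claim and Remark \ref{rem:frame}, convergence of $\xi_j$ to $\xi_0$ at the vertices of a triangle passes to its neighbors. By Lemma \ref{lem:fans}(2), it holds at the vertices of all triangles. These form a non-empty $\Gamma$-invariant subset of $S^1$, which is therefore dense. Now apply Lemma \ref{lem:dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $[\xi_j]$ be the $j$-th term of the sequence in Definition \ref{def:parallel}. The only non-isolated edge that crosses $J(r)$ is $r$. So as soon as $r\in P_j$, Lemma \ref{lem:alpha} and \eqref{eqn:flux} give
\[\alpha_{J(r)}[\xi_j]=\alpha_{J(r)}[\xi]+t\,\delta_{J(r)}(\mu,M_j)+t\,\nu(j)_r=\alpha_{J(r)}[\xi]+t\mu_r=\alpha_{J(r)}[\xi_0].\]
The theorem follows from Proposition \ref{prop:converge}.
\end{proof}

Together with Theorem \ref{thm:Omega}, this proves Theorem \ref{thm:intro}.

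\subsection{The flows without compensation}

\begin{proof}[Proof of Theorem \ref{thm:uncompensated}]
(1) We may replace $\mu$ by $\mu'$, so that $\alpha_J[\xi_0]=\alpha_J[\xi]$ for all $J$. By \eqref{eqn:flux}, the condition $\delta_J(\mu,M_j)\to0$ then says that $\alpha_J((\phi^\mu_{M_j})_t[\xi])\to\alpha_J[\xi_0]$. It is necessary because $\alpha_J$ is continuous on $\Pos(V)$, and sufficient by Proposition \ref{prop:converge}.

(2) In these triangulations the closed leaves form a pants decomposition. Each pair of pants contains three isolated edges, one for each pair of boundary components. They spiral towards the repelling endpoints of the boundary curves, oriented so that the pair of pants lies to their right. The two sides of a closed leaf give it opposite orientations. So every bridge has $p_1\neq p_2$, hence $\epsilon_1=\epsilon_2$, and $H_1=H_2=2$.

Let $\mu$ have all entries $1$ at the isolated edges, and all other entries $0$. Then $\Lambda_1(\mu)=\Lambda_2(\mu)=(2,\dots,2)$, so $\mu\in W_\Tmc$. Each entry of $\delta_J(\mu,M_j)$ is the number of edges in $M_j$ that cross $J$, and this number tends to infinity. By \eqref{eqn:flux}, the continuous function $\alpha_J$ tends to infinity along $(\phi^\mu_{M_j})_t[\xi]$. So this sequence has no limit.
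\end{proof}

For $n=2$, the example is a sequence of earthquakes, all in the same direction, whose total weight across a fixed compact arc tends to infinity.

\begin{remark}
Suppose that $M_j$ contains exactly the first $d$ periods of both fans of $J$, which is the situation considered in \cite[Section 7.2.2]{SWZ}. Then $\delta_J(\mu,M_j)=d(\Lambda_1(\mu)+\Lambda_2(\mu))$. By \eqref{eqn:closed leaf}, this is $0$ if $p_1=p_2$, and no compensation is needed. If $p_1\neq p_2$, it is $2d\Lambda_1(\mu)$. The step of \cite{SWZ} that fails in the second case is the last sentence of \cite[Lemma 7.8(2)]{SWZ}: the two diagonal parts compared there are then inverse to each other, rather than equal.
\end{remark}

\end{document}
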